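# Dark Matter Electromagnetic Properties in Direct Detection: Closed-Form Limits for Any Spin and Any Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter may scatter in a detector by exchanging a photon. For spin 1/2, the signal has been written as a quadratic form in five electromagnetic moments, whose interference was treated numerically. We show that the interference terms are fixed by the diagonal ones, so that the most conservative limits follow in closed form from the five limits obtained one moment at a time. The same five numbers bound simultaneously all $6j+1$ multipoles of a particle of any spin $j$, and no stronger bound follows from them alone. These results cover nuclear recoils and ionization, including the Migdal effect. We then consider Dirac dark matter coupled to leptons through any number of t-channel scalars, with arbitrary mixings and CP phases. We prove that their contributions to the Dirac form factor cannot cancel at any momentum transfer, and we derive an analytic floor for the photon-mediated rate.

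## 1 Introduction

The evidence for dark matter (DM) is gravitational, and it leaves room for a small coupling to light. A neutral particle acquires such a coupling whenever it interacts with charged states, and direct detection experiments are very sensitive to it [1–4].

Ibarra, Reichard and Tomar [5] expressed the signal of spin-1/2 DM through a $5\times5$ matrix acting on the millicharge, charge radius, magnetic and electric dipole moments, and anapole moment. They computed its eight non-zero independent entries for four experiments. With the method of [6] they then obtained conservative limits, which allow for interference (see also [7]). Higher spins have been studied case by case: vector DM [8], the highest multipole for spins up to 2 [9], hypercharge anapoles [10], and recently Majorana DM of spin 3/2, with one moment at a time [11].

Ref. [5] also considered a model with scalar mediators, whose loop-induced moments had been studied in [12–15]. Keeping one mediator, it found the smallest rate by sampling the P- and CP-violating angles. This leaves open whether additional mediators can cancel the signal.

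In this paper we go beyond these analyses in three ways.

1. We reduce the rate matrix to its diagonal and obtain the conservative limits explicitly, Eqs. (3.2) and (3.5).
2. We derive from the five spin-1/2 limits an optimal simultaneous bound on all multipoles of any spin, Eq. (3.7).
3. We prove that any number of mediators contribute with a common sign, and bound the rate from below, Eqs. (4.6)–(4.10).

Our starting point is the Breit-frame multipole expansion, a classical tool of electron scattering [16–18]. Neither this expansion nor the use of Sachs form factors is new. To our knowledge, the three results above are.

Section 2 gives the rate for arbitrary spin, and Section 3 the model-independent limits. Section 4 treats the mediator models and Section 5 concludes. The loop calculation is in Appendix A.

## 2 Photon-mediated scattering of dark matter with arbitrary spin

We consider an unpolarized particle $\chi$ of mass $m_\chi$ and spin $j$, which exchanges one photon of momentum $q=p'-p$ with the target. We define $t=-q^2>0$ and $\xi=t/4m_\chi^2$. For halo particles $\xi\le v^2\lesssim10^{-5}$.

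In the Breit frame, with $\vec q$ along the third axis, the current $J^\mu_{\lambda'\lambda}=\langle p'\lambda'|J^\mu(0)|p\lambda\rangle/2m_\chi$ is a matrix in the spin projections. Current conservation gives $J^3=0$. By invariance under rotations about this axis, $J^0$ conserves $\lambda$, while $J_\pm=\mp(J^1\pm iJ^2)/\sqrt2$ changes it by $\pm1$.

A basis for the matrices that change $\lambda$ by $\sigma$ is

$$
(\mathcal T^\ell_\sigma)_{\lambda'\lambda}=\frac{\langle j\lambda;\ell\sigma|j\lambda'\rangle}{(2\ell-1)!!\,\langle jj;\ell0|jj\rangle},\qquad |\sigma|\le\ell\le2j .
\tag{2.1}
$$

The orthogonality of the Clebsch–Gordan coefficients gives

$$
\frac{{\rm Tr}\,\mathcal T^{\ell\,\dagger}_\sigma\mathcal T^{\ell'}_{\sigma'}}{2j+1}=w_{j\ell}\,\delta_{\ell\ell'}\delta_{\sigma\sigma'},\qquad
w_{j\ell}=\frac{(2j-\ell)!\,(2j+\ell+1)!}{(2\ell+1)(2j+1)\,[(2j)!\,(2\ell-1)!!]^2}.
\tag{2.2}
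$$

One has $w_{j0}=1$. Further values are listed in Table 1.

| $j$ | $w_{j1}$ | $w_{j2}$ | $w_{j3}$ | $w_{j4}$ |
|---|---|---|---|---|
| 1/2 | 1 | | | |
| 1 | 2/3 | 2/9 | | |
| 3/2 | 5/9 | 1/9 | 1/45 | |
| 2 | 1/2 | 7/90 | 2/225 | 2/1575 |

*Table 1: Spin factors of Eq. (2.2).*

The most general current is therefore

$$
J^0=\sum_{\ell=0}^{2j}i^\ell t^{\ell/2}\,\mathcal E_\ell\,\mathcal T^\ell_0,\qquad
J_\pm=\sum_{\ell=1}^{2j}i^{\ell-1}\sqrt{\tfrac{\ell+1}{2\ell}}\;t^{\ell/2}\big(\sqrt t\,\mathcal A_\ell\pm\mathcal M_\ell\big)\mathcal T^\ell_{\pm1}.
\tag{2.3}
$$

This defines $6j+1$ electric, magnetic and anapole form factors $\mathcal E_\ell(t)$, $\mathcal M_\ell(t)$ and $\mathcal A_\ell(t)$. For a static charge distribution $\varrho$, $\mathcal E_\ell(0)$ is the expectation value of $\int d^3r\,\varrho\,r^\ell P_\ell(\cos\theta)$ in the state $\lambda=j$. A Majorana particle has only the $\mathcal A_\ell$ [19].

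By Eq. (2.2), the symmetric part of the spin-averaged product $J^{\mu\dagger}J^\nu$ is

$$
S_C\,n_0^\mu n_0^\nu+S_T\,(n_1^\mu n_1^\nu+n_2^\mu n_2^\nu),
$$

where the $n_a$ are the unit vectors of the Breit frame and

$$
S_C=\sum_{\ell\ge0}w_{j\ell}\,t^\ell|\mathcal E_\ell|^2,\qquad
S_T=\sum_{\ell\ge1}\frac{\ell+1}{2\ell}\,w_{j\ell}\,t^\ell\big(|\mathcal M_\ell|^2+t|\mathcal A_\ell|^2\big).
\tag{2.4}
$$

The target enters through its own current $j_\mu$, in the tensor

$$
W_{\mu\nu}=\sum_f\epsilon_f\,\langle f|j_\mu|i\rangle^*\langle f|j_\nu|i\rangle\,\delta(E_f-E_i-\omega),
$$

averaged over initial states. Here $\omega$ is the energy deposited and $\epsilon_f\ge0$ is the probability that the final state $f$ is counted. This tensor is positive semidefinite. We assume an isotropic, parity-conserving target and a selection that respects these symmetries, so that it is also symmetric. We further assume that the flux is not attenuated on its way to the detector.

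We contract the two tensors, multiply by $1/t^2$ from the propagator, and integrate over flux and phase space at fixed $t$. The number of signal events becomes

$$
\mathcal N=\int\frac{S_C(t)}{t^2}\,d\nu_C(t)+\int\frac{S_T(t)}{t^2}\,d\nu_T(t).
\tag{2.5}
$$

The measures $\nu_C$ and $\nu_T$ come from $n_0\!\cdot\!W\!\cdot\!n_0$ and $\sum_{a=1,2}n_a\!\cdot\!W\!\cdot\!n_a$, so both are non-negative. They depend on $m_\chi$, the halo and the detector, but not on the DM spin or form factors. Only these two properties will be needed.

For example, consider a nucleus of mass $m_T$, charge $Z$, spin $J$ and magnetic moment $\mu_T$, recoiling with energy $E_R=t/2m_T$. In the non-relativistic limit,

$$
\frac{d\sigma}{dE_R}=\frac{m_T}{2\pi v^2t^2}\left\{e^2Z^2F_C^2\left[S_C+(v^2-v_{\min}^2)S_T\right]+\frac{2(J+1)}{3J}\mu_T^2F_M^2\,t\,S_T\right\},
\tag{2.6}
$$

where $F_C$ and $F_M$ are the nuclear form factors.

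Eq. (2.5) applies equally to ionization. If $j_\mu$ is the nuclear current, it describes the Migdal effect [20] as treated in [5]. If $j_\mu$ is the full atomic current, it also includes direct scattering on electrons [21] and the interference of the two amplitudes.

For spin 1/2, with Dirac and Pauli form factors $F_1$ and $F_2$, the Gordon identities give, up to phases,

$$
\mathcal E_0=F_1-\xi F_2,\quad \mathcal M_1=\frac{F_1+F_2}{2m_\chi},\quad \mathcal E_1=\sqrt{1+\xi}\,d_\chi,\quad \mathcal A_1=\sqrt{1+\xi}\,\mathcal A_\chi .
\tag{2.7}
$$

The five moments of [5] correspond to constant $d_\chi$ and $\mathcal A_\chi$, with $F_1=eQ_\chi-b_\chi t$ and $F_2=2m_\chi\mu_\chi$. Then

$$
\mathcal E_0=eQ_\chi-b_Et,\qquad b_E\equiv b_\chi+\frac{\mu_\chi}{2m_\chi},\qquad \mathcal M_1=(1+\xi)\mu_\chi+\frac{\mathcal E_0}{2m_\chi}.
\tag{2.8}
$$

The non-relativistic matching in [5] amounts to setting $\mathcal E_1=d_\chi$, $\mathcal M_1=\mu_\chi$ and $\mathcal A_1=\mathcal A_\chi$. We do the same when referring to these five moments.

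This approximation is safe even where the moments nearly cancel. Since $\sqrt{\mathcal N}$ is a norm of the form factors, the triangle inequality bounds its relative error by $\xi_{\max}+\sup(\xi\,d\nu_T/d\nu_C)^{1/2}$, for all couplings. For nuclear recoils away from the zeros of $F_C$, this is of order $10^{-5}$.

## 3 Model-independent limits

We consider a counting analysis, or one bin of it, that requires $\mathcal N\le\mathcal N_{\max}$. The limits of [5] are of this type. We define

$$
C_n=\int t^n\,d\nu_C,\qquad T_n=\int t^n\,d\nu_T ,
$$

which are finite for a detector with a threshold and a halo with a maximum speed.

**Spin 1/2.** Eqs. (2.4), (2.5) and (2.8) give

$$
\mathcal N=e^2Q_\chi^2C_{-2}-2eQ_\chi b_EC_{-1}+b_E^2C_0+d_\chi^2C_{-1}+\mu_\chi^2T_{-1}+\mathcal A_\chi^2T_0 .
\tag{3.1}
$$

Only five functions of the mass appear. The three interference entries of the rate matrix $\mathbb N$ of [5] are thus fixed by its diagonal:

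$$
\mathbb N_{Qb}=-e\,\mathbb N_{dd},\qquad \mathbb N_{Q\mu}=-\frac{e\,\mathbb N_{dd}}{2m_\chi},\qquad \mathbb N_{\mu b}=\frac{\mathbb N_{bb}}{2m_\chi}.
\tag{3.2}
$$

The sign of the first two depends on the convention for $Q_\chi$ and does not affect the limits. The electric dipole interferes with nothing, yet its rate determines the interference of the millicharge with the other moments.

Let $Q_*,b_*,\mu_*,d_*,\mathcal A_*$ be the limits obtained with one moment at a time. From Eq. (3.1),

$$
\frac{(C_{-2},\,C_{-1},\,C_0,\,T_{-1},\,T_0)}{\mathcal N_{\max}}=\left(\frac1{e^2Q_*^2},\ \frac1{d_*^2},\ \frac1{b_*^2},\ \frac1{\mu_*^2}-\frac1{4m_\chi^2b_*^2},\ \frac1{\mathcal A_*^2}\right).
\tag{3.3}
$$

We introduce

$$
\rho=\frac{C_{-1}}{\sqrt{C_{-2}C_0}}=\frac{eQ_*b_*}{d_*^2},\qquad t_C=\frac{C_0}{C_{-1}}=\frac{d_*^2}{b_*^2}.
\tag{3.4}
$$

By the Cauchy–Schwarz inequality, $\rho<1$ unless the experiment probes a single value of $t$. The most conservative limits, with all other moments free, are

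$$
\boxed{\;\hat Q=\frac{Q_*}{\sqrt{1-\rho^2}},\qquad
\hat\mu=\left(\frac1{\mu_*^2}-\frac1{4m_\chi^2b_*^2}\right)^{-1/2},\qquad
\hat b=\left(\frac{b_*^2}{1-\rho^2}+\frac{\hat\mu^2}{4m_\chi^2}\right)^{1/2},\;}
\tag{3.5}
$$

together with $\hat d=d_*$ and $\hat{\mathcal A}=\mathcal A_*$.

To see this, we complete the square in Eq. (3.1):

$$
\frac{\mathcal N}{\mathcal N_{\max}}=\frac{Q_\chi^2}{\hat Q^2}+\frac{(b_E-eQ_\chi/t_C)^2}{b_*^2}+\frac{\mu_\chi^2}{\hat\mu^2}+\frac{d_\chi^2}{d_*^2}+\frac{\mathcal A_\chi^2}{\mathcal A_*^2}.
\tag{3.6}
$$

The five variables that are squared are independent, which gives four of the limits. For the fifth we write

$$
b_\chi=(b_E-eQ_\chi/t_C)+eQ_\chi/t_C-\mu_\chi/2m_\chi .
$$

The maximum of $b_\chi^2$ on the ellipsoid $\mathcal N=\mathcal N_{\max}$ is then $b_*^2+e^2\hat Q^2/t_C^2+\hat\mu^2/4m_\chi^2$. This equals $\hat b^2$ because $eQ_*/t_C=\rho\,b_*$. Each of the five limits is attained.

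Interference is necessarily important when the experiment probes a narrow range $t_a\le t\le t_b$. The choice $b_E=2eQ_\chi/(t_a+t_b)$ gives $|\mathcal E_0|\le e|Q_\chi|(t_b-t_a)/(t_b+t_a)$ throughout this range. Hence $\hat Q/Q_*\ge(t_b+t_a)/(t_b-t_a)$ for every halo.

**Arbitrary spin.** We now take a particle of spin $j$ and the same mass, with $\mathcal E_0=eQ_\chi-b_Et$ and constant form factors for $\ell\ge1$. We set $t_T=T_0/T_{-1}=\hat\mu^2/\mathcal A_*^2$. Our main result is that the experiment requires

$$
\boxed{\;\frac{Q_\chi^2}{\hat Q^2}+\frac{(b_E-eQ_\chi/t_C)^2}{b_*^2}+\sum_{\ell=1}^{2j}w_{j\ell}\left[t_C^{\ell-1}\frac{|\mathcal E_\ell|^2}{d_*^2}+\frac{\ell+1}{2\ell}\,t_T^{\ell-1}\left(\frac{|\mathcal M_\ell|^2}{\hat\mu^2}+\frac{|\mathcal A_\ell|^2}{\mathcal A_*^2}\right)\right]\le1 .\;}
\tag{3.7}
$$

Every coefficient is determined by the five spin-1/2 limits.

To prove it, we note that Eqs. (2.4) and (2.5) multiply $|\mathcal E_\ell|^2$, $|\mathcal M_\ell|^2$ and $|\mathcal A_\ell|^2$ by $C_{\ell-2}$, $T_{\ell-2}$ and $T_{\ell-1}$ respectively, apart from the spin factors. The measures $d\nu_C/(tC_{-1})$ and $d\nu_T/(tT_{-1})$ are probability distributions with means $t_C$ and $t_T$. Jensen's inequality gives, for integer $n\ge0$,

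$$
C_{n-1}\ge C_{-1}\,t_C^{\,n},\qquad T_{n-1}\ge T_{-1}\,t_T^{\,n},
\tag{3.8}
$$

with equality for $n=0,1$. The monopole contributes the first two terms of Eq. (3.6). Inserting Eq. (3.3) shows that the left-hand side of Eq. (3.7) is at most $\mathcal N/\mathcal N_{\max}$, as claimed. The coefficients of $\mathcal E_1,\mathcal E_2,\mathcal M_1,\mathcal M_2$ and $\mathcal A_1$ are exact.

The bound is optimal, in the sense that no smaller region follows from the five limits and the positivity of the measures. Indeed, a point mass at $t_T$ saturates all the inequalities for $T_n$.

For $C_n$, we let the probability distribution have weight $\varepsilon s$ at $t=\varepsilon$ and the remaining weight at $t=t_1$. It reproduces Eq. (3.3) if

$$
\varepsilon^2s+(1-\varepsilon s)t_1=t_C,\qquad s+\frac{1-\varepsilon s}{t_1}=\frac1{\rho^2t_C}.
$$

At $\varepsilon=0$ these equations have the non-degenerate solution $t_1=t_C$, $s=(\rho^{-2}-1)/t_C>0$. A solution therefore exists for small $\varepsilon>0$. As $\varepsilon\to0$, all the inequalities (3.8) become equalities at once.

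In particular, whatever the other multipoles are,

$$
|\mathcal E_\ell|\le\frac{d_*}{\sqrt{w_{j\ell}}}\left(\frac{b_*}{d_*}\right)^{\ell-1},\qquad
\frac{|\mathcal M_\ell|}{\hat\mu},\ \frac{|\mathcal A_\ell|}{\mathcal A_*}\le\sqrt{\frac{2\ell}{(\ell+1)w_{j\ell}}}\left(\frac{\mathcal A_*}{\hat\mu}\right)^{\ell-1}.
\tag{3.9}
$$

The same proof covers form factors with arbitrary momentum dependence. One drops the first two terms of Eq. (3.7) and replaces each remaining form factor by its smallest modulus in the range of $t$ probed.

**Applications.** For Majorana DM of spin 3/2 with covariant moments $a_1,a_2,a_3$, the cross section in Eq. (2.4) of [11] has the form (2.6), with $S_C=0$ and

$$
S_T=\frac59\,t^2\left[|a_1|^2+\frac{t\,{\rm Re}(a_1a_2^*)}{10m_\chi}+\frac{t^2|a_2|^2}{16m_\chi^2}+\frac{3t|a_3|^2}{20}\right].
$$

The prefactor agrees with $w_{3/2,1}$. Completing the square, the first three terms in the bracket are at least $\frac{24}{25}|a_1|^2$, and also at least $\frac3{50}t^2|a_2|^2/m_\chi^2$. Eq. (3.8) then gives limits that hold when all three moments are present:

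$$
|a_1|\le\sqrt{\tfrac{15}8}\,\mathcal A_*,\qquad |a_2|\le\sqrt{30}\,\frac{m_\chi\mathcal A_*^3}{\hat\mu^2},\qquad |a_3|\le\sqrt{12}\,\frac{\mathcal A_*^2}{\hat\mu}.
\tag{3.10}
$$

As a numerical example, we take $Q_\chi=0$. The moments $b_E$ and $\mathcal E_2$ then produce the standard spin-independent spectrum, provided one uses the same form factor for charge and mass and neglects the isotopic variation of $Z/A$. The equivalent cross section per nucleon is

$$
\sigma_{\rm SI}=\frac{m_r^2}{\pi}\left(\frac{eZ}{A}\right)^2\left(b_E^2+w_{j2}|\mathcal E_2|^2\right),
$$

with $m_r$ the DM–nucleon reduced mass. LZ finds $\sigma_{\rm SI}<2.2\times10^{-48}\,{\rm cm}^2$ at $m_\chi=40$ GeV and 90% C.L. [22]. With $Z/A=0.411$ this gives

$$
\left(b_E^2+w_{j2}|\mathcal E_2|^2\right)^{1/2}<1.17\times10^{-9}\ {\rm GeV}^{-2}.
\tag{3.11}
$$

Thus $|\mathcal E_2|$ lies below $2.5$, $3.5$ and $4.2\times10^{-9}\,{\rm GeV}^{-2}$ for $j=1$, $3/2$ and $2$. Other multipoles add events at every recoil energy. They cannot weaken a counting limit, and we assume the same of the LZ likelihood limit when using Eq. (3.11) below.

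## 4 Electromagnetic form factors with several t-channel mediators

We extend the leptophilic model of [5] to

$$
\mathcal L=\sum_k\bar\chi\,(c_L^kP_L+c_R^kP_R)\,f_k\,S_k^*+{\rm h.c.},
\tag{4.1}
$$

where $\chi$ is a Dirac fermion. The index $k$ runs over any number of pairs made of a charged lepton and a scalar mass eigenstate, and the couplings are arbitrary complex numbers. All scalars carry the same conserved dark charge. We assume $m_{S_k}\ge\max(m_\chi,m_{f_k})$ and, as in [5], we consider photon exchange only.

For each pair we define

$$
c_k^2=|c_L^k|^2+|c_R^k|^2,\qquad g_{k\pm}^2=\tfrac14|c_L^k\pm c_R^k|^2,
$$

so that $g_{k+}^2+g_{k-}^2=c_k^2/2$. With $r=m_f/m_\chi$ and $\eta=m_S/m_\chi$, we also define

$$
D=(1-x)r^2+x(\eta^2-1)+x^2>0,\qquad M_\pm=x\pm r,\qquad \varphi_a^\pm(x,y)=\frac{aD+y+M_\pm^2}{(D+y)^2}.
$$

The one-loop calculation in Appendix A gives, for leptons of charge $Q_f=-1$,

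$$
F_1(t)=-\frac{eQ_f\,t}{16\pi^2m_\chi^2}\sum_{k,\pm}g_{k\pm}^2I^k_\pm(t),\qquad
\mu_\chi=\frac{eQ_f}{16\pi^2m_\chi}\sum_{k,\pm}g_{k\pm}^2K^k_\pm .
\tag{4.2}
$$

With $u=z(1-z)$, the loop functions are

$$
I_\pm(t)=\int_0^1\!dx\,(1-x)\int_0^1\!dz\,u\int_{x^2}^{(1-x)^2}\!ds\;\varphi_2^\pm\!\left(x,\frac{ust}{m_\chi^2}\right),\qquad
K_\pm=\int_0^1\!dx\,\frac{(1-x)M_\pm}{D}.
\tag{4.3}
$$

The $s$ integral changes sign at $x=1/2$, because the lepton and the scalar in the loop have opposite charges. The sign of $I_\pm$ is settled by the following inequality. For $0<x<1/2$, $y\ge0$ and $1/2\le a\le2$,

$$
(1-x)\,\varphi^\pm_a(x,y)>x\,\varphi^\pm_a(1-x,y).
\tag{4.4}
$$

To prove it, let a bar denote $x\to1-x$, and set $\kappa=(a+1)/3$ and $P=(1-x)(aD+y+M_\pm^2)$. Direct expansion gives

$$
(1-x)D-x\bar D=(1-x)M_\pm^2-x\bar M_\pm^2=(1-2x)\,[r^2-x(1-x)] .
$$

The terms linear in $r$, which contain the left–right mixing, have cancelled. It follows that

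$$
\bar P-P=(1-2x)\{3\kappa[x(1-x)-r^2]-y\}.
$$

Moreover $\bar D-D=(1-2x)(\eta^2-r^2)\ge0$. Finally $P\ge\kappa(1-x)(D+y)$, because $\kappa\le a$ and $\kappa\le1$. Therefore

$$
\begin{aligned}
P(\bar D+y)^2-\bar P(D+y)^2&\ge2P(D+y)(\bar D-D)-(\bar P-P)(D+y)^2\\
&\ge\kappa(1-2x)(D+y)^2\left\{2(1-x)(\eta^2-r^2)-3x(1-x)+3r^2\right\}\\
&\ge\kappa(1-2x)(D+y)^2\left\{(1-x)(2-3x)+(1+2x)r^2\right\}>0,
\end{aligned}
\tag{4.5}
$$

where the last line uses $\eta\ge1$. This is Eq. (4.4).

**Absence of blind spots.** We fold the region $x>1/2$ of Eq. (4.3) onto $x<1/2$. Eq. (4.4) with $a=2$ then gives $I_\pm>0$. The same folding, with $M_+^2-M_-^2=4xr$ and $\bar D\ge D$, gives $I_+\ge I_-$. Hence, for every $t>0$,

$$
|F_1(t)|\ge\frac{e\,t}{32\pi^2m_\chi^2}\sum_kc_k^2\,I_-^k(t)>0 .
\tag{4.6}
$$

No expansion in $t$ has been made, so this also covers electrons and muons, for which static moments are inadequate. It shows in particular that the vanishing charge radius allowed for in the appendix of [5] never occurs in this mass range.

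By Eq. (2.7), $(1+\xi)F_1=\mathcal E_0+\sqrt{\xi t}\,\mathcal M_1$, so $\mathcal E_0$ and $\mathcal M_1$ cannot vanish together. Let $\nu_C'$ and $\nu_T'$ be the densities of the two measures. The Cauchy–Schwarz inequality gives

$$
F_1^2\le(\nu_C'\mathcal E_0^2+\nu_T'\,t\mathcal M_1^2)\left(\frac1{\nu_C'}+\frac{\xi}{\nu_T'}\right),
$$

and therefore

$$
\mathcal N\ge\int dt\;\frac{F_1(t)^2}{t^2}\,\frac{\nu_C'\,\nu_T'}{\nu_T'+\xi\,\nu_C'} .
\tag{4.7}
$$

Eqs. (4.6) and (4.7) give a positive floor that is independent of all mixing angles and phases. Each additional mediator raises it.

**The minimum rate.** A sharper statement holds when $t\ll m_f^2$, as for the tau-philic scenario of [5], and $m_\chi\ge2m_f$. From Eq. (4.2),

$$
b_E=\frac{eQ_f}{96\pi^2m_\chi^2}\sum_{k,\pm}g_{k\pm}^2B^k_\pm,\qquad B_\pm=6I_\pm(0)+3K_\pm .
$$

Using $\varphi_2^\pm=\varphi^\pm_{1/2}+3/(2D)$ at $y=0$, we find

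$$
B_\pm=\int_0^1dx\,(1-x)(1-2x)\,\varphi^\pm_{1/2}(x,0)+\left(\frac32\pm3r\right)\int_0^1dx\,\frac{1-x}{D}.
\tag{4.8}
$$

The first term is positive by Eq. (4.4) with $a=1/2$. The second is non-negative for $r\le1/2$. Since $D\le(1-x)r^2+x\eta^2$, its integral is at least $(L-1)/\eta^2$, where $L=\ln(m_S^2/m_f^2)>1$. Together with $I_+\ge I_-$ and $K_+>K_-$, this gives

$$
B_+>B_->\left(\frac32-3r\right)\frac{L-1}{\eta^2}\ge0 .
\tag{4.9}
$$

We now fix the masses and the $c_k$, and define

$$
b_-=\frac{e}{192\pi^2m_\chi^2}\sum_kc_k^2B^k_-,\qquad \mu_-=\frac{e}{32\pi^2m_\chi}\sum_kc_k^2K_-^k .
$$

For all couplings we have $Q_fb_E\ge b_->0$ and $Q_f\mu_\chi\ge\mu_-$. Eq. (3.6), with $Q_\chi=0$, then yields

$$
\boxed{\;\frac{\mathcal N}{\mathcal N_{\max}}\ge\frac{b_-^2}{b_*^2}+\frac{[\max(\mu_-,0)]^2}{\hat\mu^2}.\;}
\tag{4.10}
$$

If $\mu_-\ge0$, this is the exact minimum. It is attained when $c_L^k=-c_R^k$ for all $k$, since then $g_{k+}=0$ and parity sets $d_\chi=\mathcal A_\chi=0$. This solves the minimization that was sampled in [5], for any number of mediators. If $\mu_-<0$, the inequality still holds but need not be saturated.

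For heavy mediators,

$$
B_-\simeq\frac{(2-3r)(L-1)+\frac12}{\eta^2},\qquad K_-\simeq\frac{\frac12-r(L-1)}{\eta^2}.
\tag{4.11}
$$

In this regime $\mu_-\ge0$ holds for $m_\chi\gtrsim60$ GeV, for tau couplings and mediators up to 10 TeV. Eq. (4.11) also shows that Eq. (4.9) needs some lower limit on $m_\chi/m_f$, because $B_-$ can be negative for $r>2/3$.

As an example, we take tau-philic DM with $m_\chi=40$ GeV. All terms of $b_-$ are positive, so Eq. (3.11) applies to each mediator separately. For $c_k=1$, Eq. (4.9) excludes $m_\chi\le m_{S_k}\le1.5$ TeV. Above this mass Eq. (4.11) has relative corrections of order $\eta^{-2}<10^{-3}$, and it extends the limit to

$$
m_{S_k}>1.8\ {\rm TeV}.
\tag{4.12}
$$

This holds whatever the number, mixings and phases of the other mediators.

Two assumptions delimit these results. First, mediators that couple to $\chi^c$ instead of $\chi$ contribute with the opposite sign, as happens for Majorana DM. Second, $Z$ and Higgs exchange are not included. They can be important for large scalar mixings or mass splittings, and can cancel the charge radius on a given nucleus [23].

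## 5 Conclusions

The photon-mediated signal of DM of any spin is governed by two positive measures, and the five spin-1/2 limits determine five of their moments. This fixes the whole rate matrix of [5] and gives its conservative limits in closed form. It also yields an optimal joint bound on all the multipoles of any spin. The exclusion curves of an existing counting analysis can therefore be converted into limits on higher-spin DM with no further detector calculation.

For Dirac DM with leptophilic scalar mediators, we have proved that all contributions to the Dirac form factor have the same sign at every momentum transfer. The photon-mediated rate thus has no blind spot. In the static regime with $m_\chi\ge2m_f$ it obeys the floor (4.10), which for $\mu_-\ge0$ is reached at purely pseudoscalar couplings.

## A Form factors at one loop

The photon couples diagonally to mass eigenstates, so the pairs $k$ contribute additively. We write each vertex as a scalar plus a pseudoscalar coupling, with moduli $g_+$ and $g_-$. Their cross terms are odd under parity and contribute only to $d_\chi$ and $\mathcal A_\chi$. Anticommuting $\gamma_5$ through the loop shows that the pseudoscalar term equals the scalar one with $m_f\to-m_f$.

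It thus suffices to consider a scalar coupling $g$. We set $m_\chi=1$ and write $M=x+r$, $u=z(1-z)$ and $\Sigma^\mu=i\sigma^{\mu\nu}q_\nu$. Both diagrams carry a factor $ig^2$, and the vertex is $F_1\gamma^\mu+F_2\Sigma^\mu/2$. The shifted loop momentum is $l$, in $n$ dimensions.

**Photon attached to the lepton.** We assign the Feynman parameter $x$ to the scalar, and $(1-x)z$ and $(1-x)(1-z)$ to the lepton lines. The measure is $2(1-x)\,dx\,dz$. The denominator is $(l^2-D-y_f)^3$, with $y_f=u(1-x)^2t$. Between on-shell spinors, and after symmetrizing in $z$, the numerator is

$$
\gamma^\mu\left[\tfrac{2-n}{n}\,l^2+M^2-y_f\right]+(1-x)M\,\Sigma^\mu .
$$

Up to a $t$-independent multiple of $\gamma^\mu$, the diagram is

$$
\Gamma_f^\mu=\frac{eQ_fg^2}{16\pi^2}\int dx\,dz\,(1-x)\left[h(y_f)\,\gamma^\mu+\frac{(1-x)M}{D+y_f}\Sigma^\mu\right],\qquad h(y)=\frac{M^2-y}{D+y}-\ln(D+y).
\tag{A.1}
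$$

**Photon attached to the scalar.** The scalar line has charge $-Q_f$. We assign $1-x$ to the lepton, and $xz$ and $x(1-z)$ to the scalar lines. The measure is $2x\,dx\,dz$. The denominator is $(l^2-\Delta)^3$, with $\Delta=D+y_S$ and $y_S=ux^2t$. The numerator is

$$
-\tfrac2n\,l^2\gamma^\mu+(1-x)M(p+p')^\mu .
$$

The Gordon identity gives, again up to a constant times $\gamma^\mu$,

$$
\Gamma_S^\mu=-\frac{eQ_fg^2}{16\pi^2}\int dx\,dz\,x\left[\left(\frac{2(1-x)M}{\Delta}-\ln\Delta\right)\gamma^\mu-\frac{(1-x)M}{\Delta}\Sigma^\mu\right].
\tag{A.2}
$$

**Sum of the diagrams.** At $t=0$, the $\Sigma^\mu$ terms add up to $\mu_\chi$ in Eq. (4.2).

For the $\gamma^\mu$ terms we use the identities

$$
x\,\partial_x\Delta=\Delta+y_S-r^2+x^2,\qquad M^2-2xM=r^2-x^2 .
$$

Inserted in $\int_0^1dx\,\partial_x[x(1-x)\ln\Delta]=0$, they give

$$
\int_0^1dx\,x\left(\frac{2(1-x)M}{\Delta}-\ln\Delta\right)=\int_0^1dx\,(1-x)\,h(y_S)-\frac12 .
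$$

The Ward identity $F_1(0)=0$ fixes the constants, and we obtain

$$
F_1(t)=\frac{eQ_fg^2}{16\pi^2}\int dx\,dz\,(1-x)\left[h\big(u(1-x)^2t\big)-h\big(ux^2t\big)\right].
\tag{A.3}
$$

Since $h'(y)=-\varphi_2^+(x,y)$, this is Eq. (4.2). The form (A.3), in which both charges are weighted by the same function, was suggested by the light-front overlap representation of [24].

As a check, for $\eta\gg1$ we find

$$
6(I_++I_-)\simeq\frac{4L-6}{\eta^2},\qquad 6(I_+-I_-)\simeq\frac{4r(L-3)}{\eta^4},\qquad K_\pm\simeq\frac{\frac12\pm r(L-1)}{\eta^2},
$$

with $I_\pm$ evaluated at $t=0$. These reproduce the limiting forms of $\mathcal F_4$, $\mathcal F_5$ and $\mathcal F_1\pm\mathcal F_2$ in [5]. The overall sign of the moments differs by the convention for the photon coupling.
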